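\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand\e{\varepsilon}
\newcommand\f{\varphi}
\newcommand\bR{\mathbb R}
\newcommand\bN{\mathbb N}
\newcommand\bT{\mathbb T}
\newcommand\cV{\mathscr V}
\newcommand\cW{\mathscr W}

\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[No Coincidence Theorem for Compact Coset Spaces]{No Coincidence Theorem\\ for the Dimensions\\ of Compact Coset Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two first-countable compact coset spaces are constructed in ZFC, one with $\dim=1$ and $\ind=\Ind=2$ and the other
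with $\dim=\ind=3$ and $\Ind=4$. Thus, neither of the equalities $\dim=\ind=\Ind$ extends from compact groups to
compact coset spaces.
\end{abstract}

\maketitle

We compare the three classical dimensions of compact coset spaces. All spaces are assumed to be Hausdorff. A
\emph{coset space} is a space homeomorphic to $G/H$, where $G$ is a topological group and $H$ is a closed subgroup.
A closed set $L\subset X$ is a \emph{partition} between $F_0$ and $F_1$ if $X\setminus L$ is the union of disjoint
open sets $U\supset F_0$ and $V\supset F_1$. One sets $\Ind\varnothing=-1$ and writes $\Ind X\le n$ if between any
disjoint closed sets $F_0$ and $F_1$ there is a partition $L$ with $\Ind L\le n-1$. The dimension $\ind$ is defined
in the same way with $F_0$ a singleton, and $\dim$ is the covering dimension. Every compact space satisfies
$\dim X\le\ind X\le\Ind X$ (see~\cite{E}).

Pasynkov \cite{Pas} proved that the three dimensions agree for locally compact groups and their coset spaces. For
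general compact spaces, each of the two inequalities can be strict \cite{Lok,Fil}, and the first can be strict even
for homogeneous compact spaces, as shown by Fedorchuk \cite{Fed} and Chatyrko \cite{Cha}. A homogeneous space,
however, need not be a coset space \cite{Ford}. Whether $\dim X=\ind X=\Ind X$ for every compact coset space $X$ is
one of the classical open problems singled out by Arhangel'skii and van Mill in their survey \cite{A-vM}. We show
that both equalities fail: there are first-countable compact coset spaces $Y$ and $Z$ with
$$
\dim Y=1<\ind Y=\Ind Y=2\qquad\text{and}\qquad \dim Z=\ind Z=3<\Ind Z=4.
$$
As far as we know, $Z$ is also the first homogeneous compact space with $\ind\ne\Ind$.

\smallskip

We follow the plan by which Sipacheva \cite{S} refuted the product theorem for topological groups. Its first step,
due to Przymusi\'nski \cite{Prz1,Prz2}, is to split the Cantor set into Bernstein sets and modify it point by point,
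so that the relevant open sets remain Euclidean up to a countable error. Its second step is to place the resulting
spaces in groups whose dimension can still be controlled. We use the first step to defeat in advance each of the
$2^\omega$ candidates for a low-dimensional partition (Lemma~\ref{l4}). The free groups of \cite{S} are not compact,
and in the second step they are replaced by a self-similar compact space (Theorem~\ref{th1}). Two other ideas are
borrowed. Trapping a continuum in a partition by copies lying alternately on its two sides goes back to
Lokutsievskii \cite{Lok}; our version is close to that in \cite{Krz}. Separating $\ind$ from $\Ind$ by small
neighborhoods whose finite unions have worse boundaries is the idea of Filippov~\cite{Fil}.

For separable metrizable spaces, we freely use the equalities $\dim=\ind=\Ind$, the subspace theorem, and the
countable closed sum theorem. We also need two classical facts (see \cite[Section~1.8]{E}). First, no closed set of
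dimension at most $1$ separates an open ball in $\bR^3$. Secondly, if $L_1$ is a partition between the first pair of
opposite faces of a $3$-cube and $L_2$ is a partition in $L_1$ between the traces of the second pair, then the
empty set is not a partition in $L_2$ between the traces of the third pair.

Let $\bT=\bR/\mathbb Z$, and let $M=\bT^n$ with the usual metric $d$. A map of metrizable compact spaces is a
\emph{near-homeomorphism} if it is a uniform limit of homeomorphisms. Compositions of near-homeomorphisms are
near-homeomorphisms.

\begin{lemma}[{Brown \cite{Br}; see also \cite{An}}]
\label{l1}
Let $F$ be the limit of an inverse sequence of copies of $M$ whose bonding maps are near-homeomorphisms. Then all
projections $p_k\colon F\to M$ are near-homeomorphisms.
\end{lemma}

\begin{proof}
Let $\mathscr H$ be the uniform closure of the set of maps $h\circ p_k$, where $k\in\bN$ and $h$ is a homeomorphism
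of $M$. For any $l>k$, the map $h\circ p_k$ is a limit of maps $h'\circ p_l$, and the diameters of the fibers of
$p_l$ tend to $0$ uniformly. Hence the maps all of whose fibers have diameter less than a given $\e$ form a dense
open subset of $\mathscr H$. By the Baire theorem, injective maps are dense in $\mathscr H$, and all maps in
$\mathscr H$ are surjective.
\end{proof}

Let $C$ be the Cantor set, and let $A=\{\infty\}\cup\{a_k:k\in\bN\}\cup\{a_{kl}:k,l\in\bN\}$ be the one-point
compactification of the sum of the convergent sequences $a_{kl}\to a_k$, $k\in\bN$. We write $A_0$ for the set of
isolated points $a_{kl}$ and put $A_1=A\setminus A_0$. Given $E\subset A\times M$ and a map $\f$ on $A\times M$, we
set $E^a=\{m:(a,m)\in E\}$ and $\f^a(m)=\f(a,m)$. Suppose that continuous maps $\f_t\colon A\times M\to M$,
$t\in C$, satisfy the following conditions:
\begin{enumerate}
\item[(1)]
all $\f_t^a$ are near-homeomorphisms;
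\item[(2)]
for each homeomorphism $h$ of $M$ and each $\e>0$, the set of those $t$ for which all $\f_t^a$, $a\in A$, are
$\e$-close to $h$ is dense in $C$.
\end{enumerate}
We associate a space $X$ with this family. Informally, we add to $C\times M$ a clopen copy of $A\times M$ above
each $t\in C$, as in the Alexandroff duplicate, and project it to $\{t\}\times M$ by $\f_t$. Then each set
$\{a\}\times M$ with $a\in A_0$ is replaced by a copy of the whole space.

A \emph{node} is a finite, possibly empty, sequence whose terms lie alternately in $C$ and $A_0$, beginning with
$C$. It is \emph{even} or \emph{odd} according to its length. We write $u\le w$ if $w$ extends $u$; the immediate
successors of $w$ are denoted by $wt$ or $wa$. Consider the product over all nodes $w$ of the spaces
$(C\times M)\oplus\{*\}$ for even $w$ and $(A\times M)\oplus\{*\}$ for odd $w$. Let $X$ consist of its points
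$x=(x_w)$ such that $x_\varnothing\ne *$ and
\begin{itemize}
\item
for even $w$ and $t\in C$, if $x_{wt}\ne *$, then $x_w=(t,\f_t(x_{wt}))$;
\item
for odd $w$, $a\in A_0$, and $m\in M$, we have $x_w=(a,m)$ if and only if $x_{wa}\in C\times\{m\}$.
\end{itemize}
These conditions are closed, so $X$ is compact. The sets $X_w=\{x\in X:x_w\ne *\}$ are clopen. For $x\in X_w$, we
write $x_w=(\tau_w(x),\psi_w(x))$; thus, $\psi_w$ maps $X_w$ to $M$. If $u$ and $w$ have the same parity, then
renaming coordinates gives a \emph{natural} homeomorphism $X_w\to X_u$, which turns $\psi_w$ into $\psi_u$.

The nodes $w$ with $x\in X_w$ form a chain, the \emph{branch} of $x$. The \emph{leaf} of $x$ is the set of points
having the same branch and the same values of $\tau_w$ along it. If the branch has a last node $w$, then $\psi_w$
maps the leaf homeomorphically onto $M$. Otherwise, the leaf is the limit of an inverse sequence of copies of $M$
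with bonding maps of the form $\f_t^a$. By (1) and Lemma~\ref{l1}, in both cases
\begin{enumerate}
\item[(3)]
$\psi_w|_F\colon F\to M$ is a near-homeomorphism for every leaf $F\subset X_w$.
\end{enumerate}
An \emph{entourage} is a symmetric open neighborhood $\cV$ of the diagonal in $X^2$. A map $f$ between subsets of
$X$ is \emph{$\cV$-small} if its graph is contained in $\cV$.

\begin{lemma}
\label{l2}
For each leaf $F$, there exist clopen sets $N_1\supset N_2\supset\cdots$ with intersection $F$, nodes
$w_1\le w_2\le\cdots$ cofinal in the branch of $F$, and homeomorphisms $g_k\colon M\to F$ such that
$N_k\subset X_{w_k}$ and
\begin{enumerate}
\item[(a)]
for any entourage $\cV$, the maps $r_k=g_k\circ\psi_{w_k}\colon N_k\to F$ are $\cV$-small for all large $k$;
\item[(b)]
for any $k$, any homeomorphism $h$ of $M$, and any $\e>0$, there is a node $u$ of any prescribed parity such that
$X_u\subset N_k\setminus F$ and $\psi_{w_k}$ is $\e$-close to $h\circ\psi_u$ on $X_u$.
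\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the branch of $F$ has a last node $w$, and let $s$ be the value of $\tau_w$ on $F$. Take a decreasing
clopen base $(O_k)$ at $s$. We set $w_k=w$, $g_k=(\psi_w|_F)^{-1}$, and $N_k=\tau_w^{-1}(O_k)$, removing $X_{ws}$
from $N_k$ if $w$ is even. All $r_k$ are restrictions of one retraction onto $F$, so (a) follows by compactness.

If the branch is infinite, let $w_k$ be its node of length $2k$, and let $N_k=X_{w_k}$. For $u<w_k$, the coordinate
$x_u$ of $x\in N_k$ is a continuous function of $\psi_{w_k}(x)$. By (3), we can choose $g_k$ with
$\psi_{w_k}\circ g_k$ so close to the identity that $r_k$ changes each of these coordinates by less than $1/k$. A
coordinate outside the branch equals $*$ on $N_k$ for large $k$. This proves (a).

If $w_k$ is even, then $X_{w_kt}\subset N_k\setminus F$ for all $t$ in some nonempty open subset of $C$. Choose
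such a $t$ as in (2); the nodes $w_kt$ and $w_kta$, $a\in A_0$, satisfy (b). If $w_k$ is odd, then $N_k\setminus F$
contains some $X_{w_ka}$, on which $\psi_{w_k}=\psi_{w_ka}$, and we apply the same argument to $w_ka$.
\end{proof}

\begin{theorem}
\label{th1}
Under assumptions \textup{(1)} and \textup{(2)}, $X$ is a first-countable compact coset space and $\dim X=n$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l2}, the leaves are the components of $X$. They are metrizable $G_\delta$-sets, so $X$ is
first-countable. Given a finite open cover $\gamma$ of $X$ and a leaf $F$, take a finite open cover of $F$ of order
at most $n$ whose closures refine $\gamma$. Its preimage under $r_k$ refines $\gamma$ for large $k$. Finitely many
clopen sets $N_k$ obtained in this way cover $X$, and making them disjoint, we see that $\dim X\le n$. The reverse
inequality holds because $X$ contains $M$.

We claim that \emph{any homeomorphism $h\colon F\to F'$ of distinct leaves extends to a homeomorphism between
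clopen neighborhoods of these leaves}. We use the notation of Lemma~\ref{l2}, with primes for $F'$, and fix a metric
on $F'$. We recursively choose numbers $1<l_1<l_2<\cdots$ and embeddings with clopen images
$$
e_k\colon N_k\setminus N_{k+1}\to N'_{l_k}\setminus N'_{l_{k+1}}
$$
such that $r'_{l_k}\circ e_k$ is $1/k$-close to $h\circ r_k$. Given $l_k$, apply Lemma~\ref{l2}(b) to $F'$ and
$(g'_{l_k})^{-1}\circ h\circ g_k$, and let $e_k$ be the restriction of the natural homeomorphism
$X_{w_k}\to X_u$. Its image is compact and misses $F'$, so a suitable $l_{k+1}$ exists.

Together with $h$, the maps $e_k$ form an injection $e\colon N_1\to N'_1$. If a net of points
$x_\nu\in N_{k(\nu)}\setminus N_{k(\nu)+1}$ converges to $x\in F$, then $k(\nu)\to\infty$. By Lemma~\ref{l2}(a),
applied first to $F$ and then to $F'$, we have $r_{k(\nu)}(x_\nu)\to x$ and $e(x_\nu)\to h(x)$. Thus, $e$ is an
embedding. Moreover, $e(N_k)\subset N'_{k+1}$, and $e(N_1\setminus F)$ is clopen in $N'_1\setminus F'$. Let
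$e'\colon N'_1\to N_1$ be a similar extension of $h^{-1}$, and let
$$
T=\bigcup_{k\ge0}(e'\circ e)^k\bigl(N_1\setminus e'(N'_1)\bigr).
$$
This is a locally finite union of clopen sets in $N_1\setminus F$. Hence $T\cup F$ and $N_1\setminus T$ are closed.
The Cantor--Bernstein bijection $N_1\to N'_1$ equals $e$ on the former set and $(e')^{-1}$ on the latter, so it is
a homeomorphism. This proves the claim.

We can shrink the two neighborhoods to make them disjoint and then interchange them, fixing all other points.
Thus, $h$ extends to a homeomorphism of $X$. If $h$ is $\cV$-small, then so is the extension, provided that the
neighborhoods are small enough. Since $M$ is homogeneous and there is more than one leaf, the group $G$ of all
homeomorphisms of $X$ acts transitively.

With the topology of uniform convergence, $G$ is a topological group acting continuously on $X$. It remains to show
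that the orbit maps $G\to X$ are open, that is, that every point near a given point $x$ can be moved to $x$ by a
small homeomorphism. Let $F$ be the leaf of $x$, and let $\cV$ and $\cW$ be entourages with
$\cW\circ\cW\circ\cW\subset\cV$. Since $F$ is a torus, $x$ has an open neighborhood $O$ in $F$ each point of which
is moved to $x$ by a $\cW$-small homeomorphism of $F$. Take $k$ such that $r_k$ is $\cW$-small and $r_k(x)\in O$,
and put $O_x=r_k^{-1}(O)$. Let $y\in O_x\setminus F$, and let $F'$ be its leaf. By (3), $r_k|_{F'}$ is $\cW$-close
to a homeomorphism $F'\to F$ taking $y$ into $O$. Hence some $\cV$-small homeomorphism $F'\to F$, and therefore some
$\cV$-small element of $G$, takes $y$ to $x$. If $y\in O_x\cap F$, then $O_x\cap O_y\not\subset F$, because $F$ is
nowhere dense (each $X_u$ in Lemma~\ref{l2}(b) is mapped by $r_k$ onto $F$). So $y$ is taken to $x$ by a product of
two $\cV$-small elements.
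\end{proof}

We now choose the maps $\f_t$. From here on, $n=1$ or $n=3$.

Fix pairwise disjoint countable dense sets $Q_i\subset\bT$, $i\in\bN$, and let $Q$ be their union. For
$P\subset\bT$, we denote by $M_j(P)$ the set of points of $M$ having at least $j$ coordinates in $P$. If $P$ is
finite and $0\le j\le n+1$, then $M_j(P)$ is a compact set of dimension at most $n-j$. A finite set $P\subset Q$ with
$|P|\ge2$ cuts $\bT$ into closed arcs; their products will be called \emph{cells}. A \emph{$P$-polyhedron} is a
union $D$ of such cells. Its boundary $\partial D$ lies in $M_1(P)$. We say that $D$ \emph{separates} $E_0$ from
$E_1$ if $E_0\subset\Int D$ and $E_1\cap D=\varnothing$. Any two disjoint closed sets are separated by a
$P$-polyhedron with $P$ in any prescribed dense subset of $Q$.

We call a continuous map $f\colon M\to M$ \emph{thick} if $f^{-1}(\Int D)$ and $f^{-1}(M\setminus D)$ have disjoint
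closures for every polyhedron $D$. Blowing up the points of $Q$ to arcs of small total length, we obtain a monotone
near-homeomorphism $\lambda$ of $\bT$, as close to the identity as we wish, such that $\lambda^{-1}(q)$ is a
nondegenerate arc for each $q\in Q$. Let $\Lambda\colon M\to M$ act as $\lambda$ in each coordinate. For a given
$P$, every point has a neighborhood mapped by $\Lambda$ into one cell, and no cell meets both $\Int D$ and
$M\setminus D$ for a $P$-polyhedron $D$. Hence $\Lambda\circ f$ is thick for every continuous $f$. To
\emph{thicken} a continuous map $\f\colon A\times M\to M$ is to replace $\f^a$, for each $a\in A_0$, by
$\Lambda_a\circ\f^a$, where $\Lambda_a$ is such a map $\e_a$-close to the identity and $\e_a\to0$ along an
enumeration of $A_0$. The resulting map is continuous, and the $\e_a$ can be taken arbitrarily small.

For $n=3$, we need a special family of polyhedra. Call a compact set $E\subset M$ \emph{inessential} if its
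inclusion in $M$ is null-homotopic or, equivalently, lifts to $\bR^3$. Closed subsets and finite disjoint unions of
inessential sets are inessential. Since close maps to $M$ are homotopic, an inessential set has an inessential
closed neighborhood (extend the lift), and its preimage under a near-homeomorphism of $M$ is inessential. Take a
countable base of $M$ containing $\varnothing$ and closed under finite unions, and list all pairs $(G_i,H_i)$ of
its elements such that $\cl{G_i}\subset H_i$ and $\cl{H_i}$ is inessential. Choose a finite set $P_i\subset Q_i$
and a $P_i$-polyhedron $D_i$ separating $\cl{G_i}$ from $M\setminus H_i$. We put
$$
\Gamma_i=\partial D_i,\qquad R_i=\Gamma_i\cap M_2(Q_i),\qquad R=\bigcup_{i\in\bN}R_i.
$$
The following properties are immediate (for the second, count coordinates):
\begin{enumerate}
\item[(4)]
all $D_i$ are inessential, and any inessential set is separated from any closed set disjoint from it by some $D_i$;
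\item[(5)]
the $R_i$ are pairwise disjoint, each set $(R\setminus R_i)\cap M_1(Q_i)$ is countable, and $R$ is a countable
union of compact sets of dimension at most $1$.
\end{enumerate}

We identify the ball $|z|<1/2$ in $\bR^n$ with its image in $M$. For $n=1$, let $J=[0,1/10]$. For $n=3$, let $J$ be
a two-dimensional triangle of diameter at most $1/10$ with one vertex at $0$ and the other two in the open positive
octant. Define $c\colon M\to M$ by
$$
c(z)=\min\{1,\,10\dist(z,J)\}\cdot z\quad\text{for }|z|\le1/5
$$
and as the identity elsewhere. Since $\dist(z,J)$ is nondecreasing along rays from $0$, the map $c$ sends $J$ to
$0$ and is one-to-one on $M\setminus J$. Adding $\e>0$ to $\dist(z,J)$ turns it into a homeomorphism, so $c$ is a
near-homeomorphism.

Let $\f\colon A\times M\to M$ be a continuous map such that all $\f^a$ are near-homeomorphisms and those with
$a\in A_0$ are thick. We say that $\f$ is \emph{plain} if $\f^a$ is a homeomorphism for every $a\in A_1$. We say
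that $\f$ is \emph{collapsing} if, for every $a\in A_1$, the map $\f^a$ sends $J$ to a point $\theta(a)$ and is
one-to-one on $M\setminus J$, and in the case $n=3$
\begin{enumerate}
\item[(6)]
whenever $a\in A_1$ and $\theta(a)\in R_i$, the closure of $\f^{-1}(\Gamma_i\setminus\{\theta(a)\})$ contains at
most one point of $\{a\}\times J$.
\end{enumerate}

For $n=1$, a \emph{thin cut} is a pair $(U,V)$ of disjoint open subsets of $M$ such that
$$
\{m:m_1=0\}\subset U,\qquad\{m:m_1=1/2\}\subset V,\qquad \dim L\le n-1,
$$
where $L=M\setminus(U\cup V)$. For $n=3$, a \emph{thin cut} is a quadruple $(U,V,U',V')$ of open sets in which $U$
and $V$ satisfy the same conditions, $U'\cap V'\cap L=\varnothing$, and
$$
\{m\in L:m_2=0\}\subset U',\qquad\{m\in L:m_2=1/2\}\subset V',\qquad\dim L'\le1,
$$
where $L'=L\setminus(U'\cup V')$.

\begin{lemma}
\label{l3}
For every thin cut, there exists a collapsing map $\f$ such that $\f(\{a_{kl}\}\times J)$ lies in $U$ for even $l$
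and in $V$ for odd $l$ and, in the case $n=3$, $\theta(a_k)$ lies in $U'$ for even $k$ and in $V'$ for odd $k$.
\end{lemma}

\begin{proof}
Since $L$ is nowhere dense, the set $S=\cl U\cap\cl V\subset L$ is a partition between $U$ and $V$. In particular,
it is nonempty. If $n=1$, take a continuous map $\theta\colon A\to M$ which sends $A_1$ to a point of $S$ and
$a_{kl}$ to $U$ or $V$ according to the parity of $l$. A sufficiently small thickening of the map
$(a,m)\mapsto\theta(a)+c(m)$ is as required.

Let $n=3$. The set $S$ separates every small ball centered at a point of $S$, so its nonempty open subsets have
dimension at least $2$. By (5), $S\setminus(R\cup L')$ is dense in $S$. Therefore,
$$
S'=\cl{S\cap U'}\cap\cl{S\cap V'}
$$
is a partition in $S$ between $S\cap U'$ and $S\cap V'$.

Some component of $S'$ is not inessential. Otherwise, $S'$ would be a finite disjoint union of inessential sets, and
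its inclusion in $M$ would have a lift $(\ell_1,\ell_2,\ell_3)\colon S'\to\bR^3$. Take $b>\max|\ell_3|$ and consider
the natural map $\pi\colon[0,1/2]^2\times[-b,b]\to M$. The function $z_3-\ell_3(\pi(z))$ on $\pi^{-1}(S')$ is
continuous and integer-valued, negative on the bottom face, and positive on the top face. This contradicts the fact
on partitions of a cube, applied to $L_1=\pi^{-1}(S)$ and $L_2=\pi^{-1}(S')$.

For $y\in R_i$ and $v\in\{-1,1\}^3$, consider the open wedge
$$
\Omega(y,v)=\{y+z: |z|<1/2,\ v_sz_s>0\text{ for all $s$ such that }y_s\in Q_i\}.
$$
We claim that there is a point $y\in S'$ which either lies outside $R$ or belongs to the closure of
$S'\cap\Omega(y,v)$ for some $v$. If not, then $S'\subset R$, and each $S'\cap R_i$ has an open neighborhood $O_i$
in $S'$ contained in $M_1(Q_i)$. By (5), the sets $O_i\setminus R_i$ are countable, and so are the sets
$O_i\cap O_j$ for $i\ne j$. Let $E$ be a nondegenerate component of $S'$. Its nonempty open subsets are
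uncountable. Hence the sets $E\cap O_i$ are pairwise disjoint, and $E\subset O_i$ for some $i$. The set
$E\setminus\Gamma_i$ is countable and open in $E$, so it is empty. Thus, all components of $S'$ are inessential by
(4), which is a contradiction.

Take such a point $y$. If $y\in R$, let $\Omega$ be the corresponding wedge $\Omega(y,v)$; otherwise, let
$\Omega=M$ and $v=(1,1,1)$. Since $\Omega$ is open and $S\setminus R$ is dense in $S$, we can choose points
$\theta(a_k)\in(S\cap\Omega)\setminus R$ converging to $\theta(\infty)=y$ and lying alternately in $U'$ and $V'$.
Next, we choose points $\theta(a_{kl})\in\Omega$ within $1/k$ of $\theta(a_k)$ which converge to $\theta(a_k)$ and
lie alternately in $U$ and $V$. Let $\f$ be a thickening of the map
$$
(a,m)\mapsto\theta(a)+v\cdot c(m),
$$
where multiplication is coordinatewise. For $a\in A_0$, we take $\e_a$ so small that the closed $\e_a$-ball about
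$\theta(a)$ lies in $\Omega\cap U$ or in $\Omega\cap V$.

Only (6) has to be checked, and only for $a=\infty$ and $y\in R_i$. Let $m\in J\setminus\{0\}$, and let $(a',m')$ be
close to $(\infty,m)$. Then $\f(a',m')$ is close to $y$, and $c(m')$ is a nonnegative multiple of the vector $m'$,
whose coordinates are positive. By the choice of $\theta(a')$ and $\e_{a'}$, it follows that
$\f(a',m')\in\Omega\cup\{y\}$. Since $\Gamma_i\subset M_1(P_i)$ and $P_i$ is a finite subset of $Q_i$, the sets
$\Gamma_i$ and $\Omega$ do not meet near $y$. Thus, $(\infty,m)$ has a neighborhood disjoint from
$\f^{-1}(\Gamma_i\setminus\{y\})$.
\end{proof}

Recall that $C$ can be split into $2^\omega$ Bernstein sets, that is, sets meeting every uncountable closed subset
of $C$. Each of them is dense and uncountable. We index these sets by the following $2^\omega$ objects: the pairs
$(h,k)$, where $h$ is a homeomorphism of $M$ and $k\in\bN$, and the pairs (for $n=1$) or quadruples (for $n=3$) of
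open subsets of $C\times M$. If $t$ lies in the set indexed by $(h,k)$, we let $\f_t$ be a thickening of
$(a,m)\mapsto h(m)$ with all $\e_a<1/k$. If $t$ lies in the set indexed by a tuple of open sets whose sections at
$t$ form a thin cut, we let $\f_t$ be the map given by Lemma~\ref{l3} for this cut. For the remaining $t$, we take
any plain map. Conditions (1) and (2) hold, and each $\f_t$ is plain or collapsing. In what follows, $X$ is the
space determined by this family.

\begin{lemma}
\label{l4}
$\Ind X\ge n+1$.
\end{lemma}

\begin{proof}
We identify $C\times M$ with the closed set of points of $X$ whose branch is $\{\varnothing\}$. For an open set
$O\subset X$, let $O_t=\{m:(t,m)\in O\}$. Then
\begin{enumerate}
\item[(7)]
for all but countably many $t$, every $x\in X_{(t)}$ with $\f_t(x_{(t)})\in O_t$ belongs to $O$.
\end{enumerate}
Indeed, $O\cap(C\times M)$ is a countable union of compact sets $E$. For each of them, the set
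$\{x\in X\setminus O:x_\varnothing\in E\}$ is compact and covered by the disjoint open sets $X_{(t)}$, so it meets
only finitely many of them.

Suppose that $\Ind X\le n$. Then there is a partition $L=X\setminus(U\cup V)$ with $\Ind L\le n-1$ between the sets
on which the first coordinate of $\psi_\varnothing$ equals $0$ and $1/2$. If $n=3$, then there is also a partition
$L'=L\setminus(U'\cup V')$ in $L$ with $\Ind L'\le1$ between the analogous sets for the second coordinate; here $U'$
and $V'$ are open in $X$ and have disjoint traces on $L$. The sections of these two or four open sets form a thin
cut for every $t$. In the Bernstein set indexed by their traces on $C\times M$, choose a point $t$ satisfying (7)
for each of them.

The map $x\mapsto x_{(t)}$ of $X_{(t)}$ onto $A\times M$ is closed, and it is one-to-one over $A_1\times M$. Let
$J_a$ be the preimage of $\{a\}\times J$. By (7) and the choice of $\f_t$, the sets $J_{a_{kl}}$, $l\in\bN$, lie
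alternately in $U$ and $V$. Hence $J_{a_k}\subset\cl U\cap\cl V\subset L$. For $n=1$, this is impossible, because
$J_{a_k}$ is an arc. For $n=3$, the sets $J_{a_k}$ lie alternately in $U'\cap L$ and $V'\cap L$. Therefore, $L'$
contains the triangle $J_\infty$, which is again impossible.
\end{proof}

To estimate the dimensions from above, we construct partitions node by node. The next lemma handles odd nodes. It
says that, in forming a partition of a subset of $A\times M$, we may choose its sections over isolated points
almost freely.

\begin{lemma}
\label{l5}
Let $K\subset A\times M$ be a closed set with $\dim K\le p$, where $p\ge0$. Suppose that $O_0$ and $O_1$ are
disjoint open subsets of $K$ and that $B=\cl{O_0}\cap\cl{O_1}$ satisfies $B\subset A_1\times M$ and
$\dim B\le p-1$. Then there exist disjoint closed sets $E_{0,a},E_{1,a}\subset K^a$, $a\in A_0$, such that
$O_i^a\subset E_{i,a}$ and the following holds. Any family of pairs of disjoint open neighborhoods of $E_{0,a}$ and
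$E_{1,a}$ in $K^a$, $a\in A_0$, consists of the sections of two disjoint open subsets $U\supset O_0$ and
$V\supset O_1$ of $K$ for which $\dim(K\setminus(U\cup V))^a\le p-1$ whenever $a\in A_1$.
\end{lemma}

\begin{proof}
In $K\setminus B$, take a partition of dimension at most $p-1$ between $\cl{O_0}\setminus B$ and
$\cl{O_1}\setminus B$, and let $W_0$ and $W_1$ be its open sides. By the sum theorem, the set
$L=K\setminus(W_0\cup W_1)$ has dimension at most $p-1$. Fix a metric on $A\times M$ and positive numbers
$\delta_a\to0$, $a\in A_0$. We set
$$
E_{i,a}=\cl{O_i^a}\cup\{m\in W_i^a:\dist((a,m),L)\ge\delta_a\},
$$
the distance to the empty set being infinite. This is a closed set contained in $W_i^a$. Define $U$ and $V$ to have
the given sections over $A_0$ and to agree with $W_0$ and $W_1$ over $A_1$. A point of $W_0\cap(A_1\times M)$ has a
neighborhood in $W_0$ which lies at distance at least some $\delta>0$ from $L$ and misses the finitely many sets
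$\{a\}\times M$ with $\delta_a>\delta$. This neighborhood is contained in $U$. Hence $U$ is open in $K$, and
similarly so is $V$.
\end{proof}

For $x\in X_w$, we put $\rho_w(x)=\psi_w(x)\in M$ if $w$ is even and $\rho_w(x)=x_w\in A\times M$ if $w$ is odd. A
\emph{frame} over a node $u$ is a family $K=(K_w)_{w\ge u}$ of closed subsets of these ranges such that
$\f_t(K_{wt})\subset K_w$ for even $w$ and $t\in C$, and $K_w^a=K_{wa}$ for odd $w$ and $a\in A_0$. It determines the
closed set
$$
[K]=\{x\in X_u:\rho_w(x)\in K_w\text{ for all $w\ge u$ in the branch of }x\}.
$$
The \emph{full} frame consists of the spaces $M$ and $A\times M$ themselves; it determines $X_u$.

Let $E_0$ and $E_1$ be disjoint closed subsets of $M$. A \emph{splitting} of $K$ between them is a family of pairs
of disjoint open subsets $U_w$, $V_w$ of $K_w$ such that
\begin{itemize}
\item
$U_u$ contains all points of $K_u$ whose $M$-coordinate lies in $E_0$;
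\item
$K_{wt}\cap\f_t^{-1}(U_w)\subset U_{wt}$ for even $w$, and $U_w^a=U_{wa}$ for odd $w$;
\end{itemize}
and the same holds for the $V_w$ with $E_1$ in place of $E_0$. The sets $K'_w=K_w\setminus(U_w\cup V_w)$ form a
frame, the \emph{remainder} of the splitting. If $x\in[K]$ and $\rho_w(x)$ lies in $U_w$ (in $V_w$), then the same
is true at all later nodes of the branch of $x$. So the points for which one or the other happens form two disjoint
open subsets of $[K]$, and
\begin{enumerate}
\item[(8)]
$[K']$ is a partition in $[K]$ between $[K]\cap\psi_u^{-1}(E_0)$ and $[K]\cap\psi_u^{-1}(E_1)$.
\end{enumerate}

For $0\le j\le n+1$, we say that $K$ is \emph{$j$-tame} if $\dim K_w\le n-j$ for every odd $w\ge u$ and every even
$w\ge u$ satisfies one of the following conditions:
\begin{enumerate}
\item[(T1)]
$K_w\subset M_j(P)$ for a finite set $P\subset Q$, and $\f_t^a$ is one-to-one on $K_{wt}^a$ for all $t\in C$ and
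$a\in A_1$;
\item[(T2)]
$n=3$, $j\ge1$, and $K_w\subset\Gamma_i\cap M_j(P)$ for some $i$ and a finite set $P\subset Q_i$.
\end{enumerate}

\begin{lemma}
\label{l6}
Let $K$ be a frame over $u$, and let $E_0,E_1\subset M$ be disjoint closed sets. Then $K$ has a splitting between
$E_0$ and $E_1$ whose remainder is
\begin{enumerate}
\item[(a)]
$(j+1)$-tame if $K$ is $j$-tame and $j\le n$;
\item[(b)]
$1$-tame if $K$ is full, $n=3$, and $E_0$ is a singleton;
\item[(c)]
$0$-tame if $K$ is full.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use recursion on the length of $w$. For even $w$, we will set $U_w=K_w\cap\Int D$ and $V_w=K_w\setminus D$,
where $D$ is a $P'$-polyhedron with $P'\subset Q\setminus P$ in case (T1) and $P'\subset Q_i\setminus P$ in case
(T2). Such polyhedra separate any two disjoint closed sets. Since $P\cap P'=\varnothing$, we have
$$
K'_w=K_w\cap\partial D\subset M_{j+1}(P\cup P'),
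$$
so the remainder will satisfy the same condition, (T1) or (T2), with $j+1$ in place of $j$.

For odd $w$, we will apply Lemma~\ref{l5} with $p=n-j$ to suitable sets $O_0,O_1\subset K_w$. At each node $wa$, we
then choose a polyhedron as above separating $E_{0,a}$ from $E_{1,a}$, and the lemma gives $U_w$ and $V_w$. All
sections of $K'_w$ have dimension at most $n-j-1$, and hence so does $K'_w$.

If $u$ is even, we begin with a polyhedron separating $E_0$ from $E_1$. If $u$ is odd, we begin with
$O_i=K_u\cap(A\times W_i)$, where $W_0$ and $W_1$ are open neighborhoods of $E_0$ and $E_1$ with disjoint closures.
It remains to pass from an even node $w$ to $wt$. We set
$$
O_0=K_{wt}\cap\f_t^{-1}(U_w),\qquad O_1=K_{wt}\cap\f_t^{-1}(V_w),\qquad B=\cl{O_0}\cap\cl{O_1}
$$
and verify the assumptions of Lemma~\ref{l5}. By thickness, $B\subset A_1\times M$. Clearly,
$\f_t(B)\subset K'_w$. Let $a\in A_1$. If (T1) holds or $\f_t$ is plain, then $\f_t^a$ embeds $B^a$ in $K'_w$, whence
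$\dim B^a\le n-j-1$. Suppose that (T2) holds and $\f_t$ is collapsing. Then $B^a\setminus J$ is a countable union of
compact sets embeddable in $K'_w$. If $B^a$ meets $J$, then $\theta(a)\in K'_w\subset R_i$; in particular, $j\le2$.
In this case, $\f_t(O_0)\subset\Gamma_i\setminus\{\theta(a)\}$, and $B^a\cap J$ is a singleton by (6). Thus, we
always have $\dim B^a\le n-j-1$, and the sum theorem gives the same bound for $B$.

(b) We repeat this construction with $j=0$, using only the polyhedra $D_i$ at even nodes. The remainder will then
satisfy (T2). In passing from $w$ to $wt$, we have $\dim B\le2$, because $\dim K'_w\le2$ and $\dim J=2$. By (4), the
required polyhedra exist provided that the sets $E_0$ and $E_{0,a}$ are inessential. For $E_0$, this is clear. The
set $E_{0,a}$ is disjoint from $O_1^a$. Hence at the node $wt$ it lies in the inessential set $(\f_t^a)^{-1}(D_i)$,
where $D_i$ is the polyhedron chosen at $w$. If $u$ is odd, then at the node $u$ it lies in $M\setminus W_1$, which
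we can take to be a small closed ball.

(c) This time we choose $U_w$ and $V_w$ with disjoint closures, beginning with any such pair at $u$ that satisfies
the first condition in the definition of a splitting. At nodes $wa$, we take sections. If $\f_t$ is plain, then at
the node $wt$ we take the preimages of $U_w$ and $V_w$. If $\f_t$ is collapsing, let $f\colon M\to[0,1]$ be a
continuous function equal to $0$ on $U_w$ and to $1$ on $V_w$. The set $f(\f_t(A_1\times J))$ is countable and
compact, so it misses an interval $[\alpha,\beta]$ with $0<\alpha<\beta<1$. We put $U_{wt}=\{f\circ\f_t<\alpha\}$
and $V_{wt}=\{f\circ\f_t>\beta\}$. Then $K'_{wt}$ misses $A_1\times J$, so the remainder satisfies (T1) with $j=0$.
\end{proof}

\begin{lemma}
\label{l7}
$\Ind X\le n+1$, and if $n=3$, then $\ind X\le3$.
\end{lemma}

\begin{proof}
Let $F_0$ and $F_1$ be disjoint closed subsets of $X_u$. For a leaf $F\subset X_u$ and large $k$, we have
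$w_k\ge u$, and the images of $F_0\cap N_k$ and $F_1\cap N_k$ under $r_k$ are disjoint by Lemma~\ref{l2}(a). By
compactness, $X_u$ is a finite disjoint union of clopen pieces $N$, each contained in some $X_w$, $w\ge u$, for
which the sets $E_0=\psi_w(F_0\cap N)$ and $E_1=\psi_w(F_1\cap N)$ are disjoint. A partition between $F_0$ and $F_1$
can be formed in each piece separately, and its dimension $\Ind$ is the maximum over the pieces.

We show by downward induction on $j$ that $\Ind[K]\le n-j$ for every $j$-tame frame $K$. If $j=n+1$, then $[K]$ is
empty. Let $j\le n$, and let $F_0,F_1\subset[K]$. For a piece $N\subset X_w$, the restriction of $K$ to the nodes
extending $w$ is a $j$-tame frame, and the set it determines contains $[K]\cap N$. By Lemma~\ref{l6}(a), (8), and
the induction hypothesis, there is a partition in $[K]\cap N$ between $F_0\cap N$ and $F_1\cap N$ with
$\Ind\le n-j-1$, as required.

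Now let $F_0$ and $F_1$ be any disjoint closed subsets of $X$. Applying Lemma~\ref{l6}(c) and (8) for each piece, we
obtain a partition between them with $\Ind\le n$. If $n=3$ and $F_0$ is a singleton, we apply Lemma~\ref{l6}(b) for
the piece containing $F_0$ and take the empty partition in the other pieces. This gives a partition $L$ with
$\ind L\le\Ind L\le2$.
\end{proof}

\begin{theorem}
\label{th2}
There exists a first-countable compact coset space $Y$ such that $\dim Y=1$ and $\ind Y=\Ind Y=2$.
\end{theorem}

\begin{proof}
Let $Y$ be the space $X$ constructed for $n=1$. By Theorem~\ref{th1}, it is a first-countable compact coset space
with $\dim Y=1$, and Lemmas~\ref{l4} and~\ref{l7} give $\Ind Y=2$. In a compact space, $\ind\le1$ implies
$\Ind\le1$, because finite unions of compact zero-dimensional sets are zero-dimensional. Hence $\ind Y=2$.
\end{proof}

\begin{theorem}
\label{th3}
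There exists a first-countable compact coset space $Z$ such that $\dim Z=\ind Z=3$ and $\Ind Z=4$.
\end{theorem}

\begin{proof}
Let $Z$ be the space $X$ constructed for $n=3$. By Theorem~\ref{th1}, it is a first-countable compact coset space
with $\dim Z=3$. Therefore, $\ind Z\ge3$, and Lemmas~\ref{l4} and~\ref{l7} give $\ind Z=3$ and $\Ind Z=4$.
\end{proof}

\begin{remark}
All components of $Y$ are circles, and all components of $Z$ are three-dimensional tori. Thus, the three dimensions
agree on each component of either space.
\end{remark}

\begin{remark}
We do not know whether a compact coset space with $\ind\ne\Ind$ can be connected, or whether both inequalities
$\dim\le\ind\le\Ind$ can be strict for one compact coset space.
\end{remark}

\end{document}
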